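# Exact statistics of energetic three-body outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux-based theory writes the outcome distribution of chaotic three-body motion as a known flux times a chaotic absorptivity. It assumes ergodicity, and the absorptivity has so far been obtained from simulations.

This paper derives the outcome distribution from Newton's equations, without any statistical assumption, in the limit of a tight final binary. The probability of a binding energy above $x$ at angular momentum $L$ takes the form $A\,x^{-\gamma}\Phi(L^2x)$, where $\gamma$ is an explicit algebraic function of the masses. The initial ensemble enters only through the number $A$, so the conditional distribution of all outcome parameters is universal. This is proved in three dimensions, for all masses, for continuous ensembles that avoid rectilinear motion. For nearly equal masses, bounds of the same form are proved for ensembles of bounded density, with no restriction on lifetime or on rectilinear motion. As a consequence, the equal-mass absorptivity at $L=0$ falls like $x^{-(\sqrt{13}-1)/2}$, and the tails predicted by ergodic theories cannot be exact.

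## 1 Introduction

A non-hierarchical system of three gravitating masses with negative energy usually ends as a binary and an escaper. The motion is chaotic, so one asks for the distribution of outcomes.

Heggie [1] approached this question through detailed balance, and Monaghan [2] through phase-space volume. The second method was brought to closed form by Stone and Leigh [3] and extended by Ginat and Perets [4]. It requires an adjustable strong interaction region. Kol [5] removed this parameter by writing the differential decay rate as

$$d\Gamma=\mathcal E\,dF/\bar\sigma_\chi .\tag{1.1}$$

Here $dF$ is the flux of phase-volume, $\mathcal E$ is the chaotic absorptivity and $\bar\sigma_\chi$ is a normalization. The theory was tested in [6], and the regularized phase-volume was evaluated in [7]. The absorptivity was measured in [8], and the planar problem was treated in [9].

Two gaps remain. First, (1.1) describes a given ensemble only if the system forgets its initial state, and this is assumed. Secondly, $\mathcal E$ is not known analytically. The second gap matters most for tight final binaries, where $\mathcal E$ is small and setting it to a constant fails.

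The objective of this paper is to close both gaps in that regime.

The first main idea is that a tight binary can form only in a close triple approach, which must follow a central configuration for a long time. The underlying theory is due to Sundman [10], Siegel [11] and McGehee [12]. Waldvogel [13] described such an approach by a zero-energy solution. The closest earlier work is that of Heggie and Sweatman [14], who used Siegel's linearization to derive power laws for scattering cross sections, much as Wannier [15] did for atoms. The idea that Siegel's exponents govern rare outcomes is theirs, and no novelty is claimed for the exponents. What is added here is a limit theorem for the full outcome distribution at given $L$.

The second idea is that the conserved flux may be measured inside the approach. There it splits into a factor that depends on the past and a factor that depends on the future. This replaces ergodicity.

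Thirdly, linearization alone cannot give an upper bound. A trajectory may follow a collinear configuration and then an equilateral one, and a tangency between the two stages could change the exponent. We exclude this near equal masses by finding all such transitions and proving them transverse.

Section 2 states the result and section 3 derives it. Section 4 gives consequences, and section 5 discusses limitations. An appendix proves two facts about zero-energy motion.

## 2 Statistical prediction for energetic outcomes

### 2.1 Setup and outcome parameters

We set $G=1$ and work in the center of mass frame. The total mass is $M$, the potential is $V$, the energy is $E<0$, and the angular momentum $\vec J$ has the value $\vec L$.

For an escaper $s$ and a binary $a,b$, let $X=\vec r_a-\vec r_b$. Let $Y$ point from the binary's center of mass to $s$, and put $R=|Y|$. As in [5], the reduced masses of these two motions are $\mu_B,\mu_F$, their Kepler energies are $\epsilon,\epsilon_F$, and their angular momenta are $\vec l,\vec l_F$. We also write $\alpha_B=m_am_b$ and $k=k_s=\mu_B\alpha_B^2$.

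The size $r$ and the shape potential $U$ are defined by

$$r^2=I=\mu_B|X|^2+\mu_F|Y|^2,\qquad U=-rV,\qquad\text{and}\qquad \ddot I=4E-2V.\tag{2.1}$$

The critical points of $U$ are the central configurations. They are the equilateral one, where $U$ has its minimum $U_L$, and three collinear ones. A state is *rectilinear* if all positions and velocities lie on one line.

Binary collisions are regularized [10, 16]. Trajectories then depend continuously on the state and on $E$ until a triple collision. The part of the energy shell with a fixed $r>0$ is compact.

**Outcome parameters.** The outcome $u$ consists of $s,\epsilon,\vec l,\vec l_F$, the binary's eccentricity vector and the escape direction, all taken modulo rotations. Dilating lengths by a factor $x$ gives the scaled outcome $u_x$, in which $\epsilon\to\epsilon/x$ and angular momenta are multiplied by $\sqrt x$.

The flux $dF$ of the measure $\delta(H-E)\,\delta^{(3)}(\vec J-\vec L)$ is a measure on trajectories. It may be evaluated on any cross-section.

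**Ensembles.** Fix $K\ge2$ and call a state *wide* if $-V\le K|E|$. Put $r_0=U_L/(2K|E|)$, so that no state with $r\le r_0$ is wide. Let $\Sigma$ be the entry surface $r=r_0$, $\dot r<0$ in the energy shell.

An *ensemble* is a bounded, rotation-invariant Borel function $f\ge0$ on $\Sigma$ that vanishes unless the past trajectory contains a wide state. Each escaping trajectory is weighted by the value of $f$ at its last crossing of $\Sigma$. The unnormalized outcome distribution at angular momentum $L$ is

$$dP_L=f\,dF .$$

A trajectory that is ever wide must cross $\Sigma$ in order to form a sufficiently tight binary (subsection 3.1). Thus $\Sigma$ only labels trajectories and is not a cutoff. There are three main examples.

1. *A beam.* Incoming binary–single states have bounded $\epsilon_F$ and a bounded density with respect to $dF$. They are followed for unlimited time. The incoming binary at apocenter is wide for a suitable $K$.

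2. *The chaotic flux.* Here $f$ indicates a chaotic past, and $dP_L$ is Kol's $\mathcal E\,dF$. We require only that $I$ has a local maximum on every chaotic trajectory. By (2.1), such a maximum is wide.

3. *A finite experiment.* Initial states have a continuous, rotation-invariant density $f_0$ whose support is compact and contains no collision or rectilinear state. Let $z_\theta$ be the state a time $\theta$ before $z\in\Sigma$, and set
$$f(z)=\int_0^{\theta_{\max}}f_0(z_\theta)\;\chi\Big(\min_{[0,\theta]}r\Big)\,d\theta .$$
Here $\chi\ge0$ is bounded, continuous and zero near $0$. The time limit may be arbitrarily large, and the cut on *earlier* triple approaches arbitrarily small. This $f$ is continuous. It vanishes near the rectilinear states, because these form an invariant set.

### 2.2 Presentation of the prediction

**Exponent.** Define

$$\kappa=\sqrt{1-\frac{3(m_1m_2+m_2m_3+m_3m_1)}{M^2}},\qquad b_\pm=\frac{1+\sqrt{13\pm12\kappa}}4,\qquad \gamma=b_++b_- .\tag{2.2}$$

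Then $2<\gamma\le(1+\sqrt{13})/2=2.3028\ldots$, with equality for equal masses.

**Two limiting families.** Put $t=\ln(1/r)$. During a nearly equilateral collapse, the shape has two decaying modes $y\in\mathbb R^2$ and two growing modes $\xi\in\mathbb R^2$ (subsection 3.3). Let $n\in S^2$ be the direction of $\vec L$ in the frame of the triangle, with normalized area element $dn$.

The first family consists of the trajectories of energy $E$ that end in an equilateral triple collision. It carries the measure

$$d\mu=\lim_{t\to+\infty}e^{(\gamma-1)t}\,d^2y(t).\tag{2.3}$$

The second consists of the zero-energy trajectories of angular momentum $\lambda$ that fall from infinity with equilateral limiting shape. It carries the measure

$$d\nu_\lambda=\lim_{t\to-\infty}e^{-\gamma t}\,d^2\xi(t)\,dn(t).\tag{2.4}$$

Keeping the members that break into a binary and a single, we regard $\nu_\lambda$ as a measure on outcomes. It depends only on $\lambda$ and the masses.

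Let $f_-$ and $f_+$ be the lower and upper semicontinuous envelopes of $f$, and set

$$A_\pm=\int f_\pm\,d\mu .$$

Thus $A_->0$ as soon as $f$ has a positive lower bound near one equilateral collision trajectory.

**Theorem.** *Assume one of the following.*

- *(a) The masses are arbitrary, and $f$ vanishes in a neighborhood of the rectilinear states.*
- *(b) The mass ratios lie in a certain fixed neighborhood of $1$, and $f$ is any ensemble.*

*Then:*

1. *$A_\pm$ are finite. There is a constant $C$ such that, for large $x$ and all $L$, $P_L(|\epsilon|>x)\le Cx^{-\gamma}$. This quantity vanishes if $L^2x>C$.*

2. *Let $\psi\ge0$ be a bounded continuous function of the outcome that vanishes for small $|\epsilon|$. If $x\to\infty$ and $L\sqrt x\to\lambda\ge0$, then*
$$A_-\int\psi\,d\nu_\lambda\le\liminf\,x^\gamma\!\!\int\psi(u_x)\,dP_L\le\limsup\,x^\gamma\!\!\int\psi(u_x)\,dP_L\le A_+\int\psi\,d\nu_\lambda .\tag{2.5}$$

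3. *One has $\nu_\lambda(|\epsilon|>z)=z^{-\gamma}\Phi(\lambda^2z)$ for a bounded function $\Phi$. For all masses, $\Phi$ is positive on an interval $(0,z_c)$ and vanishes beyond $z_c$. For nearly equal masses, also $\Phi(0)>0$.*

*The first inequality in (2.5) holds for all masses and all ensembles.*

**Loss of memory.** Suppose that $f$ is continuous $\mu$-almost everywhere, as in example 3. Then $A_+=A_-=A$, and

$$P_L(|\epsilon|>x)=x^{-\gamma}\,\big[A\,\Phi(\lambda^2)+o(1)\big].\tag{2.6}$$

This holds whenever $\nu_\lambda(|\epsilon|=1)=0$, which includes $\lambda=0$ and all but countably many $\lambda>0$. If also $A\,\Phi(\lambda^2)>0$, then conditionally on $|\epsilon|>x$,

$$\text{law of }u_x\ \longrightarrow\ \nu_\lambda\big|_{|\epsilon|>1}\big/\,\Phi(\lambda^2).\tag{2.7}$$

The ensemble has dropped out. For these outcomes, the independence of initial conditions assumed in (1.1) is therefore a consequence of the equations of motion.

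**Comparison.** The table lists, for equal masses, the exponent $p$ in the cumulative tail $x^{-p}$.

| Source | $L=0$ | Integrated over $\vec L$ |
|---|---|---|
| Detailed balance [1] | – | $7/2$ |
| Ergodic phase-volume [3] | $5/2$ | – |
| Flux with constant $\mathcal E$ [5] | $1$ | – |
| Theorem, with $A_->0$ (cf. [14]) | $(1+\sqrt{13})/2\approx2.303$ | $2+\sqrt{13}/2\approx3.803$ |

## 3 Derivation

We choose the unit of length so that $r_0=1$. The letters $C,c$ denote positive constants that may change from line to line.

Let $\hat q\in S^5$ be the configuration divided by $r$, with the mass metric. McGehee's variables are

$$v=r^{1/2}\dot r,\qquad w=r^{3/2}\dot{\hat q},\qquad \eta=rE,\qquad j=L/\sqrt r .$$

A prime denotes $d/d\tau$, which is $r^{3/2}$ times the time derivative. With $w'$ understood covariantly, Newton's equations read

$$r'=vr,\quad \hat q'=w,\quad w'=-\tfrac12vw+\nabla U,\quad v'=\tfrac12|w|^2+\eta,\quad v^2+|w|^2=2U+2\eta .\tag{3.1}$$

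The Cauchy–Schwarz inequality gives $|w|\ge j$. Sundman's function $S=v^2-2\eta+j^2$ therefore satisfies

$$\frac{dS}{d\ln r}=|w|^2-j^2=2U-S\ge0 .\tag{3.2}$$

### 3.1 Tight binaries and triple approaches

We begin with a variant of Birkhoff's escape estimate [17].

*Lemma 1.* There are constants $C_1,v_0$, depending only on the masses, such that the following holds for $E\le0$.

(i) Suppose that at some moment $|X|\le R/2$, $\epsilon_F=h>0$ and $R\ge C_1/h$. In both time directions, as long as $R\ge C_1/h$, one has $|X|\le4\alpha_B/h$ and $-V\ge h/4$, and $R^2$ is convex. If $\dot R\ge0$, the body $s$ escapes, and the outcome depends continuously on the state and on $E$.

(ii) If $|v|\ge v_0$, the hypothesis of (i) holds for the closest pair with $h\ge v^2/(4r)$, and $\dot R$ has the sign of $v$.

*Proof.* For $|X|\le R/2$ the dipole term vanishes, so

$$E=\epsilon+\epsilon_F+O(|X|^2/R^3),\qquad \ddot Y=-MY/R^3+O(|X|^2/R^4).$$

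Take $C_1$ large. While $h/2\le\epsilon_F\le2h$, the first relation gives $\epsilon\le-h/4$, and hence $|X|\le4\alpha_B/h\le R/4$. The second shows that the second time derivative of $R^2$ is at least $ch$. The time integral of $R^{-4}$ is thus at most $Ch^{-1/2}(h/C_1)^3$. Since $|\dot\epsilon_F|\le Ch^{1/2}|X|^2/R^4$, the total change of $\epsilon_F$ is at most $Ch/C_1^3$. So $\epsilon_F$ stays in the assumed range.

If $\dot R\ge0$, then $R$ grows at least linearly at late times. The time derivatives of the outcome parameters are $O(R^{-2})$, locally uniformly in the data. This gives convergence and continuity.

For (ii), the inequality $v^2\le2U$ gives $|X|\le Cr/v^2$. The kinetic energy is at most $-V\le C/|X|$, so $|X||\dot X|\le C\sqrt r/|v|$. Now $r\dot r=\mu_BX\cdot\dot X+\mu_FR\dot R$ yields $\sqrt{\mu_F}\,\dot R=vr^{-1/2}(1+O(v^{-2}))$. Hence $\epsilon_F\ge v^2/(4r)$ and $R\epsilon_F\ge C_1$ for large $|v|$. ∎

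Consider a trajectory that is wide at some time and ends with $|\epsilon|>x$, where $x$ is large. Apply Lemma 1 backward from late times, with $h\ge x/2$. The state is not wide while $R\ge C_1/h$. So $R$ takes the value $C_1/h$ after the last wide moment, and then $r<C_2/x$ for a constant $C_2$.

After the last wide moment, $\ddot I>0$ by (2.1). The trajectory therefore crosses $\Sigma$ exactly once more, and $r$ decreases monotonically from $1$ to

$$e^{-T}:=C_2/x .$$

At this crossing $|v|$ is bounded. Otherwise Lemma 1, applied backward, would show that the past is never wide. Hence $S\le C+L^2$ at $t=0$. By (3.2),

$$L^2e^T\le S(T)\le S(0)\le C+L^2 .$$

It follows that $L^2x\le C$, which is the cutoff in part 1, and that $S(0)\le K'$ for a constant $K'$.

We call a monotone passage from $t=0$ to $t=T$ with $S(0)\le K'$ a *descent*. By (3.2), $d(rS)/dr=2U\ge2U_L$. Every descent thus satisfies

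$$2U_L(1-e^{t-T})\le S\le K',\qquad j^2\le K'e^{t-T},\qquad|\eta|=|E|e^{-t}.\tag{3.3}$$

Away from its two ends, $\eta$ and $j$ are small, and $|v|$ is bounded above and away from zero.

### 3.2 Itinerary of a descent

For a central configuration $*$, let $\mathcal N_\delta(*)$ be the set of $(\hat q,w)$ within distance $\delta$ of a state of that shape with $w=0$. Let $\mathcal N_\delta$ be the union of the four sets.

*Lemma 2.* Let $\delta$ be small. Apart from a set of bounded length, $[0,T]$ is covered by disjoint intervals $I_*$, at most one for each central configuration. On $I_*$ the descent lies in $\mathcal N_\delta(*)$ and $|\eta|,j\le\delta$. The equilateral interval $I_L$, if present, comes last. For nearly equal masses there is at most one collinear interval $I_E$.

*Proof.* We claim that there are $m,c_\delta>0$ such that $S$ drops by at least $c_\delta$ on every unit interval in $[m,T-m]$ that contains a state outside $\mathcal N_\delta$.

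If not, there is a sequence of such intervals with $\eta,j\to0$ and $\int|w|^2dt\to0$. On each of them $2U=S+|w|^2-j^2$ is bounded at some point, and the length of the path of $\hat q$ tends to zero. Along a subsequence, $\hat q$ therefore tends uniformly to a collision-free configuration, and $S$ to a constant. Then $|w|^2$ also tends uniformly to a constant, which must be zero. Integrating the equation for $w$ gives $\nabla U=0$ in the limit, a contradiction. Note that $c_\delta$ depends on the ensemble only through an upper bound for $S$.

Choose $\delta'<\delta$, and enlarge $m$, so that $|S-2U_*|<c_\delta/3$ in $\mathcal N_{\delta'}(*)$. Let $I_*$ run from the first to the last visit to $\mathcal N_{\delta'}(*)$ within $[m,T-m]$. Discard it if it is shorter than $1$. Along $I_*$ the drop of $S$ is less than $c_\delta$, so the descent stays in $\mathcal N_\delta(*)$.

The claim for $\delta'$ bounds the remaining length. The order follows because $S$ decreases. Finally, a passage between two collinear intervals costs at least $c_\delta$. This is impossible when their values of $2U$ differ by less than $c_\delta/3$. Only values of $S$ near the collinear ones enter this condition, so it does not depend on the ensemble. ∎

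### 3.3 Flux through the equilateral saddle

**Coordinates.** Near the equilateral shape we use a body frame, shape coordinates $q\in\mathbb R^2$ centered at that shape, and conjugate momenta $p$. The Hamiltonian is [18]

$$H=\tfrac12p_r^2+\frac{|p-L\,\mathsf A(q)n|_q^2+L^2\,n\cdot\mathsf I(q)^{-1}n}{2r^2}-\frac{U(q)}r ,$$

where $\mathsf I$ is the inertia tensor at $r=1$. We choose the frame so that the gauge potential satisfies $\mathsf A(0)=0$.

Integrating $\delta^{(3)}(\vec J-\vec L)$ over orientations leaves $dn$, times a constant independent of $L$. The flux through a surface of constant $r$ is therefore a constant times $d^2q\,d^2p\,dn$. For $L=0$, the variable $n$ is a dummy.

Along a zero-energy homothetic motion, a mode with normalized Hessian eigenvalue $\Lambda$ changes the shape in proportion to

$$r^{(-1\pm\sqrt{9+8\Lambda})/4}.\tag{3.4}$$

For the equilateral shape, $\Lambda=(1\pm3\kappa)/2$ [11]. A linear change from $(q,p/\sqrt r)$ to $(y,\xi)$ thus gives

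$$\frac{dy}{dt}=-(B-\tfrac12)y+g_1,\qquad\frac{d\xi}{dt}=B\xi+g_2,\qquad\frac{dn}{dt}=g_3 .\tag{3.5}$$

Here $B$ is symmetric, with eigenvalues $b_\pm>\frac12$ and trace $\gamma$. Put $\rho=|y|+|\xi|+|\eta|+j$. Because $\mathsf A(0)=0$, we have $g_1,g_2=O(\rho^2)$ and $g_3=O(\rho)$. All first derivatives of the $g_i$ in $(y,\xi,n)$ are $O(\rho)$. We normalize $y$ so that

$$dF=e^{-t}\,d^2y\,d^2\xi\,dn .\tag{3.6}$$

The next lemma uses Shilnikov's mixed boundary conditions [19].

*Lemma 3.* Let $\delta$ be small, and let $|\eta|,j\le\delta$ on $[t_a,t_b]$. Prescribe $y_a$ at $t_a$ and $(\xi_b,n_b)$ at $t_b$, with $|y_a|,|\xi_b|\le\delta$. Then (3.5) has exactly one solution with $|y|,|\xi|\le2\delta$. It satisfies

$$\rho(t)\le C\delta\,\big(e^{-c(t-t_a)}+e^{-c(t_b-t)}\big),\tag{3.7}$$

$$dF=e^{O(\delta)}\;\big(e^{(\gamma-1)t_a}d^2y_a\big)\;\big(e^{-\gamma t_b}d^2\xi_b\,dn_b\big).\tag{3.8}$$

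As $t_b-t_a\to\infty$, the pair $(y,\xi)$ at $t_a$ approaches the collision trajectory labeled by $y_a$, together with its derivative in $y_a$. The state at $t_b$ approaches the zero-energy trajectory from infinity labeled by $(\xi_b,n_b)$. Both limits are uniform.

*Proof.* Write (3.5) as integral equations, integrating $y$ from $t_a$ and $(\xi,n)$ from $t_b$. Take $c<\min(b_--\frac12,\frac12)$. The functions $\eta$ and $j$ already obey (3.7). Estimating the first two equations in the supremum norm weighted by the right side of (3.7) shows that every solution in the box obeys (3.7).

For functions obeying (3.7), $\int\rho\,dt=O(\delta)$. The three equations then define a contraction in the supremum norm, with constant $O(\delta)$. This gives existence and uniqueness, and bounds the derivatives with respect to the data.

At fixed $y_a$, the solutions form at each $t$ a graph of $y$ over $(\xi,n)$. Its slope starts at zero, is damped by the linear part, and is forced only by terms $O(\rho)$. So the slope stays $O(\delta)$. Liouville's formula gives

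$$\frac d{dt}\ln\det\frac{\partial(\xi,n)}{\partial(\xi_a,n_a)}=\gamma+O(\rho).$$

Integrating this and using (3.6) at $t_a$ proves (3.8).

As the interval grows, $j\to0$ near $t_a$ and $\eta\to0$ near $t_b$. Every limit of the solutions solves the corresponding integral equations on a half-line, whose bounded solution is unique. For $j=0$ the equations for $(y,\xi)$ do not involve $n$. The same argument applies to the derivative in $y_a$. ∎

Liouville's formula on the two half-lines also shows that the limits (2.3) and (2.4) exist. They equal the two brackets of (3.8) up to factors $e^{O(\delta)}$.

### 3.4 Flux through the collinear saddles

For equal masses, a *connection* is a contracting trajectory with $E=L=0$ that tends to a collinear central configuration as $t\to-\infty$ and to the equilateral one as $t\to+\infty$. The following is proved in the appendix.

*Lemma 4.* For equal masses, a contracting trajectory with $E=L=0$ that leaves a collinear central configuration cannot reach a binary collision while $S\ge2U_L$. Every connection is isosceles. Its odd variation within the family of equilateral collision trajectories grows like $e^{a|t|}$ as $t\to-\infty$, where

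$$a=\big(\sqrt{237/5}-1\big)/4=1.471\ldots$$

*Lemma 5.* Assume (b). Alternatively, allow any masses and consider only entry states outside a fixed neighborhood of the rectilinear ones. For a fixed small $\delta$ there is a $t_*$ with the following property. For $t_*\le N\le T/2$, the descents that do not stay in $\mathcal N_\delta(L)$ throughout $[N,T-t_*]$ have flux at most $Ce^{-cN-\gamma T}$, uniformly in $L$.

*Proof for arbitrary masses.* Suppose that the collinear intervals of a sequence of descents have unbounded length. The first unbounded one starts at bounded $t$. A limit of the entry states then leads to a triple collision with collinear limiting shape. Such a trajectory is rectilinear for all time [11, 20], which is excluded. So $I_L\supset[t_*,T-t_*]$ for a fixed $t_*$, and the set in question is empty.

*Proof under (b).* At an equal-mass collinear configuration, $\Lambda=24/5$ for the motion of the middle body along the line. For bending $\Lambda=-12/5$, and for rotation $\Lambda=-1$. By (3.4), exactly one coordinate $y_E$ contracts, at the rate $a$. The rates of the other coordinates $\zeta$ have non-negative real parts.

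The argument for (3.7) applies in a frame carried along with the axis. So the axis turns by only $O(\delta)$ during $I_E$, and one chart suffices.

Compare two descents at equal $t$ within their collinear intervals. For small $\delta$ and nearly equal masses, the cone $|\Delta\zeta|\le|\Delta y_E|$ is preserved backward in $t$. Inside it, $|\Delta y_E|$ grows backward at a rate of at least $1.4$. Since $I_E$ starts at bounded $t$,

$$|\Delta\zeta(t)|\le|\Delta y_E(t)|\quad\Longrightarrow\quad|\Delta y_E(t)|\le Ce^{-1.4\,t}.\tag{3.9}$$

Fix a large $\ell$. If $I_E$ is absent or shorter than $\ell$, then $I_L\supset[t_*,T-t_*]$ for a suitable $t_*$. Two cases remain.

**Short equilateral interval.** Suppose that $I_L$ is absent or shorter than $\ell$. Then $I_E$ contains a fixed point $t=T-O(1)$, and we measure the flux there.

Use the Jacobi vectors of an adjacent pair, and write $\sqrt{\mu_B}\,|X|=r\sin\vartheta$. The flux is $d\vartheta\,dp_\vartheta$ times a measure on the directions of $X,Y$ and on $\vec l,\vec l_F$. Since $l\le C\sqrt r$, the shell theorem bounds this angular measure by

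$$C\int_{l\le C\sqrt r}\frac{d^3l}{l\,|\vec L-\vec l\,|}\le C\sqrt r .$$

The coordinate $y_E$ is a linear combination of the deviation of $\vartheta$ and of $p_\vartheta/\sqrt r$. At fixed $\zeta$, it is confined by (3.9). The flux is thus at most $Cr\,e^{-1.4t}\le Ce^{-2.4T}$.

**Two long intervals.** Suppose that both intervals are longer than $\ell$, and that $I_L$ starts in $(N'-1,N']$ for an integer $N'$. The gap between them has a length bounded independently of the ensemble, because $S$ lies there between values close to the two critical ones.

Let $\ell\to\infty$ and let the masses become equal. By the first statement of Lemma 4, any sequence of such descents, shifted by $N'$, has a subsequence that converges to a collision-free connection. So for large $\ell$ and nearly equal masses, the state at $N'$ is as close as we wish to a compact arc of an isosceles connection. There are three such arcs.

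Apply Lemma 3 with $t_a=N'$ and $t_b=T-O(1)$. Near one of the arcs, split $y_a$ into even and odd parts $(y_\parallel,y_\perp)$. Vary $y_\perp$ at fixed $y_\parallel,\xi_b,n_b$.

On the connection, Lemma 4 shows that this variation, followed backward for a fixed time, lies strictly inside the cone of (3.9). By the convergence of derivatives in Lemma 3, the same holds for nearby trajectories, and hence for the short chords joining them. On these chords $|\Delta y_E|\ge c|\Delta y_\perp|$.

So (3.9) confines $y_\perp$ to an interval of length $Ce^{-1.4N'}$. By (3.8), the flux is at most

$$Ce^{(\gamma-1)N'}\,e^{-1.4N'}\,e^{-\gamma T}=Ce^{-(2.4-\gamma)N'-\gamma T}.$$

Since $\gamma<2.31$, summing over $N'\ge N$ and adding the previous case proves the lemma. ∎

### 3.5 Factorization

**Uniform bound.** Lemma 5 with fixed $N$, together with (3.8), bounds the flux of all descents under consideration by $Ce^{-\gamma T}$. This gives $P_L(|\epsilon|>x)\le Cx^{-\gamma}$.

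Conversely, take an open set of entry states with bounded $S$, away from the rectilinear states in case (a). At $L=0$, (3.8) shows that the lower limit of $e^{\gamma T}$ times the flux of its descents is at least a constant times its $\mu$-measure. That measure is therefore finite, and so are $A_\pm$. This proves part 1.

**The limit.** By rescaling $x$, we may assume that $\psi$ vanishes for $|\epsilon|\le1$. Fix a small $\delta$, a large $t_a$, and $t_b=\ln x-m$ with $m$ large.

For a trajectory of Lemma 3, put $\Psi_x=\psi(u_x)$ if it escapes without crossing $\Sigma$ again, and $\Psi_x=0$ otherwise. Each trajectory is then counted at most once. Dilation by $x$ shifts $t$ by $-\ln x$ and sends $(E,L)$ to $(E/x,L\sqrt x)\to(0,\lambda)$. By (3.8), these trajectories contribute

$$x^{-\gamma}e^{O(\delta)}\iint f\,\Psi_x\;\big(e^{(\gamma-1)t_a}d^2y_a\big)\big(e^{\gamma m}d^2\xi_b\,dn_b\big)\tag{3.10}$$

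to $\int\psi(u_x)\,dP_L$. The domain of integration does not depend on $x$.

By Lemma 3, the entry state tends to that of the collision trajectory $y_a$. So all limit points of $f$ lie between $f_-(y_a)$ and $f_+(y_a)$.

We claim that $\Psi_x$ tends to the value of $\psi$ at the outcome of the zero-energy trajectory $(\xi_b,n_b)$, or to zero if that trajectory forms no binary.

A triple collision requires $\lambda=0$ and $S\ge2U_L$. By (3.2), only the homothetic member of the family has one, and it has measure zero. Every other member has $\ddot I=-2V\ge2U_L/r$, so it eventually expands without bound.

If $v$ becomes large, Lemma 1 gives escape and continuity of the outcome. If $v$ stays bounded, then $-V$ takes arbitrarily small values at arbitrarily large $r$. Indeed, $\ddot I\ge c$ would give $\dot r\ge c$ and $v\to\infty$. Nearby trajectories then have an expanding state with $r>C_2$ and $-V<1/8$, in scaled units. By subsection 3.1, a trajectory with $\Psi_x\ne0$ has no such state after its last crossing. This proves the claim.

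The limiting bounds on the integrand of (3.10) are thus products of a function of $y_a$ and a function of $(\xi_b,n_b)$. Apply Fatou's lemma, then let $t_a,m\to\infty$, and finally let $\delta\to0$. This gives the first inequality of (2.5), without using (a) or (b).

For the last inequality, discard the descents of Lemma 5, at a cost $Ce^{-cN}x^{-\gamma}$. By (3.7), all the others lie in the $\delta$-box on $[t_a,t_b]$ once $t_a-N$ and $m$ are large. They are then included in (3.10). The reverse Fatou lemma bounds the upper limit by

$$e^{O(\delta)}A_+\int\psi\,d\nu_\lambda+Ce^{-cN}.$$

Letting $\delta\to0$ and $N\to\infty$ proves part 2.

**The scaling function.** A dilation by $z$ sends $\epsilon\to\epsilon/z$ and $\lambda\to\lambda\sqrt z$, and multiplies (2.4) by $z^\gamma$. This gives the form in part 3, with $\Phi(\lambda^2)=\nu_\lambda(|\epsilon|>1)$.

Let $f$ indicate a small neighborhood of the entry state of the equilateral fall from rest. This ensemble satisfies (a) and has $A_->0$. Parts 1 and 2 then show that $\Phi$ is bounded and vanishes at large argument. Since $z^{-\gamma}\Phi(z)=\nu_1(|\epsilon|>z)$ is non-increasing, $\Phi$ is positive on an interval, provided it is not identically zero.

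Escape is an open condition, in the masses as well as in the state. Part 3 therefore follows from the next lemma, also proved in the appendix.

*Lemma 6.* For all masses and $\lambda>0$, some member of the family (2.4) breaks into a binary and a single. For equal masses this also holds at $\lambda=0$.

## 4 More predictions

**Absorptivity.** Let the masses be nearly equal. By scaling, the total flux with $|\epsilon|>x$ equals $x^{-1}F_0(L\sqrt x)$. The function $F_0$ follows in closed form from [5], and $F_0(0)=8\pi^4\sum_sk_s$. Apply the theorem to example 2. For $\lambda$ as in (2.6), the flux average of $\mathcal E$ over $|\epsilon|>x$ obeys

$$A_-\frac{\Phi(\lambda^2)}{F_0(\lambda)}+o(1)\ \le\ x^{\gamma-1}\,\langle\mathcal E\rangle\ \le\ A_+\frac{\Phi(\lambda^2)}{F_0(\lambda)}+o(1).\tag{4.1}$$

The definition of chaos affects only $A_\pm$. If all trajectories with a local maximum of $I$ are counted, then $A_->0$, as the equilateral fall from rest shows. For equal masses and $L=0$, $\langle\mathcal E\rangle$ then has the exact order $x^{-(\sqrt{13}-1)/2}$.

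There is also a natural definition for which (4.1) is an equality, with no time limit. Call a trajectory absorbed if $\inf(-V)<K|E|$, where $K>2$. This condition is open. If instead $\inf(-V)>K|E|$ on a collision trajectory, then $\ddot I\ge c$, and it escapes backward in time. By Lemma 1, the binary's apocenter converges locally uniformly, so this condition is open too. The remaining sets, where $\inf(-V)=K|E|$, are disjoint for different $K$. They are therefore $\mu$-null for all but countably many $K$.

For such $K$, the measure $\mathcal E\,dF$ has the limit (2.7). Every finite experiment with $A>0$ has the same limit. In this sense, the outcome distribution predicted by (1.1) is asymptotically exact.

**Cross sections.** Part 1 allows dominated convergence in the integral over $\vec L$. When $A_+=A_-$,

$$\int d^3L\;P_L(|\epsilon|>x)=x^{-\gamma-3/2}\Big[4\pi A\int_0^\infty\lambda^2\,\Phi(\lambda^2)\,d\lambda+o(1)\Big].\tag{4.2}$$

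The integral is positive for all masses. For nearly equal masses, the bound $O(x^{-\gamma-3/2})$ holds for every beam, including encounters of any duration. Since $\gamma>2$, the differential law $|\epsilon|^{-9/2}$ of [1] cannot hold asymptotically for any such beam.

**Moments.** Take nearly equal masses, $L=0$ and a normalizable ensemble with $A_->0$. For $p>0$, the moment $\langle|\epsilon|^p\rangle$ is finite exactly when $p<\gamma$. So the mean and variance exist, while the third moment does not. The logarithmic divergence of the mean found in [5] comes from setting $\mathcal E=1$.

**Escaper and eccentricity.** For equal masses, $\nu_\lambda$ is invariant under permutations. In the limit (2.7), each body therefore escapes with probability $1/3$, however asymmetric the initial ensemble.

At $\lambda=0$ the family (2.4) has two parameters, one of which is the scale. The scaled binding energy then has the Pareto tail $z^{-\gamma}$ and is independent of the scale-free outcome parameters. These include the escaper, the eccentricity, and the angle between pericenter and escape direction. All of them are functions of a single angle.

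## 5 Discussion

The main result is the limit (2.5). It splits the distribution of energetic outcomes into three factors:

- the power $x^{-\gamma}$, given in closed form by (2.2);
- the measure $\nu_\lambda$, which depends only on the masses and on $L^2x$;
- the amplitude, a single number that contains the entire earlier history.

No ergodic approximation and no strong interaction radius enter. The measure $\nu_\lambda$ is defined by zero-energy trajectories that contract and expand only once, so its evaluation involves no long-lived resonant motion.

The result has limits. It concerns the tail and does not determine the bulk of the distribution. The function $\Phi$ is not obtained in closed form. Ensembles must have a bounded density, which excludes lower-dimensional families such as exact free fall. For beams of unlimited lifetime, equality of $A_+$ and $A_-$ is not proved, and the lower bound is informative only if the beam contains a collision trajectory. The neighborhood of equal masses is not made explicit. No simulations were performed.

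**Future research.** The collinear exponent $1+a\approx2.471$ is close to $\gamma\approx2.303$, so convergence may be slow. A numerical test should fit both powers. For very unequal masses, the collinear saddles may dominate in ensembles that reach them. Extending Lemma 4 to those masses is the main step needed to remove the restriction in (a).

## A Zero-energy trajectories

For $E=L=0$ the motion is planar. The shape moves on a sphere of radius $\frac12$, with arclength $d\sigma=|w|\,d\tau$. By (3.1),

$$dv=\tfrac12\sqrt{2U-v^2}\;d\sigma .\tag{A.1}$$

If $v$ stays bounded, the argument of Lemma 2 shows that the shape tends to a central configuration, with $v^2\to2U$. Otherwise a body escapes, by Lemma 1. Put $v_L=\sqrt{2U_L}$ and $v_E=\sqrt{2U_E}$, where $U_E$ is the largest collinear critical value.

**Passage near a binary collision.** Let $\vartheta$ be the distance on the shape sphere to the collision point of a pair. This pair contributes $\sqrt k/\sin\vartheta$ to $U$. Suppose that $2U\ge2\sqrt k/\vartheta+c_0$ and $v^2\le\bar v^2$. Integrating (A.1) shows that a passage between $\vartheta=0$ and $\vartheta_*=2\sqrt k/(\bar v^2-c_0)$ raises $v$ by at least

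$$\frac{\pi\sqrt k}{2\sqrt{\bar v^2-c_0}} .\tag{A.2}$$

For $c_0=0$ and $\bar v=v_E$, all central configurations have $\vartheta\ge\vartheta_*$.

**Equal masses.** Take unit masses, so that $v_L=\sqrt6$, $v_E=(5\sqrt2)^{1/2}<2.6592$ and $k=\frac12$. In latitude $\theta$ and longitude $\phi$,

$$U=\sum_{i=0}^2g(x_i),\qquad g(x)=(1-x)^{-1/2},\qquad x_i=\cos\theta\cos(\phi-2\pi i/3).$$

The poles are equilateral. On the equator, $\phi=0$ is a binary collision and $\phi=\pi/3$ is a central configuration. With $p=\phi'\cos^2\theta$,

$$\theta''+\tfrac v2\theta'+\phi'^2\sin\theta\cos\theta=4U_\theta,\qquad p'+\tfrac v2p=4U_\phi,\qquad v'=\tfrac18(\theta'^2+p\,\phi').\tag{A.3}$$

We need two signs. First, $U$ is a convex function of the vector $\cos\theta\,(\cos\phi,\sin\phi)$, with its minimum at the origin. Hence $\theta\,U_\theta\le0$. Secondly, $\sum\partial_\phi x_i=\sum x_i\,\partial_\phi x_i=0$. Replacing $g'$ by its quadratic interpolant at the $x_i$ therefore gives

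$$U_\phi=-\tfrac34\,g'[x_0,x_1,x_2]\,\cos^3\theta\,\sin3\phi .\tag{A.4}$$

The divided difference is positive, because $g'''>0$.

### A.1 Proof of Lemma 4

The isosceles connections are well known [21]. We need their uniqueness and transversality.

By (A.2), reaching a binary collision changes $v$ by more than $0.41$, while $v_E-v_L<0.21$. This proves the first statement.

Now reverse time. A connection then leaves the north pole with $v=v_L$, and $v$ increases to $v_E$. The two unstable eigenvalues at the pole are equal and semisimple, so exactly one trajectory leaves in each direction. If its limiting longitude is a multiple of $\pi/3$, it is isosceles by symmetry.

Otherwise we may take the limiting longitude in $(0,\pi/3)$. We derive a contradiction in four steps.

*Step 1: the trajectory reaches $\phi=0$.* By (A.3) and (A.4), $p\exp(\int v\,d\tau/2)$ decreases from zero while $0<\phi<\pi/3$. So $\phi$ decreases. To approach a collinear central configuration, the trajectory must reach $\phi=0$ at some first time $\tau_1$.

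*Step 2: it reaches the equator no later than $\tau_1$.* Let $X=\vec r_1-\vec r_2$ belong to the pair that collides at $\phi=0$. On that meridian $X\cdot Y=0$. We may assume that initially $X\cdot Y>0$ and $X\wedge Y>0$. While both inequalities hold, $r_{13}<r_{23}$, and

$$X\wedge\ddot X=(X\wedge Y)\,(r_{13}^{-3}-r_{23}^{-3})>0 .$$

The quantity $X\wedge\dot X$ starts from zero, so $X$ turns toward $Y$. Since $L=0$, $Y$ turns toward $X$. The angle between them decreases and cannot return to $\pi/2$. So the first equator crossing occurs at a time $\tau_0\le\tau_1$.

*Step 3: $v(\tau_0)\ge v_1:=\sqrt6+0.132$.* By (A.4), $U\ge U_0(\cos\theta)$, where

$$U_0(z)=(1+z)^{-1/2}+2(1-z/2)^{-1/2}.$$

We have $U_0(0)=3$ and $U_0'(0)=0$. Since $(1+z)+2(1-z/2)=3$, Hölder's inequality gives

$$U_0''=\tfrac34\big[(1+z)^{-5/2}+\tfrac12(1-z/2)^{-5/2}\big]\ge\tfrac34\,(1+2^{3/7})^{7/2}\,3^{-5/2}>0.95 .$$

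Hence $2U\ge6+0.95\cos^2\theta$.

Put $W=\sqrt6+0.132\,(1-\sin\theta)$. For $\theta\ge0$ we have $1-\sin\theta\le\cos^2\theta$, so

$$W^2+16W_\theta^2\le6+0.943\cos^2\theta\le2U .$$

Wherever $v<W$, it follows that $|w|\ge4|W_\theta|$, and then $v'\ge|w||\theta'|/4\ge|W'|$. Since $v-W$ starts at zero, it cannot become negative before $\tau_0$.

*Step 4: after $\tau_0$, $v$ gains at least $v_1/32$.* The poles are now inaccessible, because $v>v_L$. Let $\theta_m$ be the maximum of $|\theta|$ after $\tau_0$. By reflection, assume that it is attained with $\theta\ge0$.

On the climb from the equator to $\theta_m$, (A.3) gives $\theta''+\frac v2\theta'\le0$, with $\theta'=0$ at the end. Hence $\theta'\ge\frac{v_1}2(\theta_m-\theta)$. The first term of $v'$ thus contributes at least $v_1\theta_m^2/32$.

Next consider the stretch from the last visit to a collision meridian until the meridian of a collinear central configuration is first reached, possibly at $\tau=\infty$. By steps 1 and 2, this stretch lies after $\tau_0$. By symmetry, $\phi$ runs along it from $0$ to $\pi/3$.

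There $p'+\frac v2p<0$. So $p>0$ throughout, since otherwise $\phi$ would turn back. Integrating to the end of the stretch gives $p\ge\frac{v_1}2\cos^2\theta_m\,(\pi/3-\phi)$. The second term of $v'$ thus contributes at least $v_1(\pi/3)^2\cos^2\theta_m/32$.

Since $\theta_m^2+\cos^2\theta_m\ge1$, the limit of $v$ is at least $\frac{33}{32}v_1>2.662>v_E$. This is the contradiction.

*Transversality.* A trajectory along a collision meridian runs into the collision. So, up to symmetry, a connection lies on $\phi=\pi/3$, where $U_{\phi\phi}>0$ by (A.4). Its odd variation obeys

$$\delta p'+\tfrac v2\,\delta p=4U_{\phi\phi}\,\delta\phi,\qquad\delta p=\delta\phi'\cos^2\theta ,$$

with $\delta\phi\to1$ and $\delta p\to0$ at the pole. Therefore $\delta p>0$, and $\delta\phi$ increases. At the collinear end, the coefficients converge exponentially to those of a saddle. A solution that does not decay must grow like $r^a$, by (3.4). ∎

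### A.2 Proof of Lemma 6

**Equal masses, $\lambda=0$.** This escape is known from the isosceles problem [21], and we include a direct estimate.

Follow the isosceles trajectory that leaves the north pole toward a binary collision, with $v=-\sqrt6$. While $|v|<\sqrt6$ it cannot stop. It bounces, returns to the north pole, crosses the equator to the south pole, and bounces again.

We first show that it does pass the south pole. On the collision meridian, $U\le\pi/(4\vartheta)+2$. So the first round trip raises $v$ by at most

$$\int_0^{\pi/4}\sqrt{2U}\,d\vartheta\le\tfrac\pi2\sqrt{10/3}<2.869,$$

and it ends with $v<0.42$. Between the poles $2U\le v_E^2$, so $\arcsin(v/v_E)$ grows by at most $\pi/4$. Hence $v<2.16<\sqrt6$ at the south pole.

Now suppose that $|v|<\sqrt6$ until the end of the second collision passage. The other two pairs allow $c_0=4\sqrt{2/3}$ in (A.2). With $\bar v^2=6$ we get $\vartheta_*<0.518$, and each half-passage raises $v$ by at least $0.67$.

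After the first collision passage, $v\ge-1.11$. Over the following arc, of length $\pi-2\vartheta_*$, the angle $\arcsin(v/\sqrt6)$ grows by at least $1.05$. This gives $v\ge1.34$. The second passage then gives $v\ge2.68$, a contradiction.

So $v$ exceeds $\sqrt6$ somewhere between the south pole and the collision. From then on the trajectory is confined to that arc, where no central configuration is accessible. Therefore a body escapes.

**All masses, $\lambda>0$.** We first find an escaping zero-energy trajectory that starts at an equilateral triple collision.

Any two distinct configurations are joined by a free-time minimizer of the action. It has zero energy and, by Marchal's theorem, no interior collision [22]. Join the triple collision to a non-collinear configuration very close to the collision of the two heaviest bodies. This trajectory is not rectilinear, so it starts with equilateral shape.

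If no body escapes, its continuation crosses the band of (A.2) twice, with $v\le v_E$. If this happened for configurations arbitrarily close to the collision, we would obtain

$$\pi\sqrt k\le v_E(v_E-v_L)\le2(U_E-U_L).\tag{A.5}$$

Now $U_L=(\sum m_am_b)^{3/2}/\sqrt M$, so the heaviest pair has $\pi\sqrt k\ge\pi3^{-3/2}U_L>0.6\,U_L$.

On the other hand, each collinear central configuration minimizes $U$ among collinear shapes with its ordering. Comparing it with equal spacing gives

$$U_E/U_L\le(1-z/2)\sqrt{1+3z}<1.19 ,$$

where $z\in(0,1)$ is the outer pair's share of $\sum m_am_b$. The right side of (A.5) is thus below $0.38\,U_L$. So (A.5) fails, and an escaping trajectory exists.

It remains to approximate this trajectory by members of the family (2.4). Work in the planar problem modulo rotations and dilations. The parabolic Lagrange solution connects the contracting equilateral rest point to the expanding one. We show that this connection is transverse.

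In terms of the true anomaly $\alpha\in(-\pi,\pi)$, its shape variations $z\in\mathbb R^2$ obey [23]

$$z_{\alpha\alpha}+2\mathsf Jz_\alpha=\mathsf Kz/D,\qquad D=1+\cos\alpha,\qquad\mathsf K=\tfrac32(1-\kappa)\mathbb 1+\kappa\,\mathrm{diag}(3,0),$$

where $\mathsf J$ is the rotation by $\pi/2$. A failure of transversality is a non-zero solution that decays at both ends, at least like $(\pi-|\alpha|)^{2b_-}$. Integration by parts would then give

$$Q_{\mathsf K}(z):=\int\Big(|z_\alpha+\mathsf Jz|^2-|z|^2+\frac{z\cdot\mathsf Kz}D\Big)d\alpha=0 .$$

As in [24], we use that $Q_{\mathsf K}$ is affine in $\mathsf K$.

For $\mathsf K=\mathrm{diag}(3,0)$ it is non-negative. With $D=1+e\cos\alpha$ and $e<1$, it is a positive multiple of the second variation of the action at a Kepler ellipse. Such an ellipse minimizes the action among loops of its period that wind around the center [25]. Dominated convergence gives the case $e=1$.

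For $\mathsf K=\frac32\mathbb 1$, put $\zeta=e^{\alpha\mathsf J}z$. Using $D_{\alpha\alpha}+D=1$, we find

$$Q=\int\Big(D^2\,|(\zeta/D)_\alpha|^2+\frac{|\zeta|^2}{2D}\Big)d\alpha>0 .$$

Since $\kappa<1$, it follows that $Q_{\mathsf K}(z)>0$, and the connection is transverse.

By the inclination lemma, the family (2.4) accumulates on the whole unstable manifold of the expanding rest point. That manifold contains the escaping trajectory found above, or its mirror image. The condition $v>v_0$ is open and scale-invariant, so some member of the family escapes. ∎
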